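# On factorials which are products of factorials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n!=a_1!\cdots a_t!$ with $n>a_1\ge\cdots\ge a_t\ge2$. We prove that $n-a_1=o(\log\log n)$, which answers a question of Erdős. We also show that only $(\log x)^{o(1)}$ integers $n\le x$ admit such a factorization with $a_1\le n-2$.

## 1. Introduction and results

Let $n,a,b$ be integers with $n>a\ge b\ge2$ and $n!=a!\,b!$. Erdős [8] proved that $n-a\le5\log\log n$ when $n$ is large. This comes from comparing the sizes of the two sides and the powers of $2$ which divide them. He raised the following question, which is also recorded in [3, 10]:

*Is it true that $n-a=o(\log\log n)$?*

We show that the answer is *yes*, and that it remains so for any number of factors.

Consider the equation
$$
n!=a_1!\,a_2!\cdots a_t!,\qquad n>a_1\ge a_2\ge\cdots\ge a_t\ge2, \tag{1.1}
$$
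in which $t\ge2$ is one of the unknowns. A solution is *trivial* if $a_1=n-1$, that is, if $n=a_2!\cdots a_t!$. Hickerson conjectured that the only nontrivial solutions are
$$
9!=7!\,3!\,3!\,2!,\qquad 10!=7!\,6!=7!\,5!\,3!,\qquad 16!=14!\,5!\,2!.
$$
The case $t=2$ is a conjecture of Surányi; see Section B23 of [9]. Luca [13] deduced from the $abc$ conjecture that the nontrivial solutions are finite in number. Nair and Shorey [15] derived Hickerson's conjecture from Baker's explicit form of the $abc$ conjecture. Unconditionally, finiteness is open even for $t=2$, and we do not prove it here.

Bhat and Ramachandra [2] extended the estimate of Erdős to (1.1) and sharpened it to
$$
n-a_1\le\Bigl(\frac1{\log2}+o(1)\Bigr)\log\log n. \tag{1.2}
$$
For $t=2$, Habsieger [10] gave an explicit bound with the same leading constant. Our first result replaces this constant by zero.

**Theorem 1.1.** *Let $\varepsilon$ be a real number with $0<\varepsilon<1$. All but finitely many nontrivial solutions of (1.1) satisfy*
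$$
n-a_1\le\varepsilon\log a_2\qquad\text{and}\qquad a_2\le\varepsilon\log n .
$$
*In particular, the solutions of (1.1) satisfy $n-a_1=o(\log\log n)$ as $n$ tends to infinity, uniformly in $t$.*

The new point is to treat many small primes simultaneously. Each of them is forced to divide one of $n,n-1,\dots,a_1+1$ to a high power, and Roth's theorem with moving targets limits the product of these powers.

We next count the solutions. Let $N(x)$ be the number of pairs $(n,a_1)$ with $n\le x$ which occur in a nontrivial solution of (1.1). Luca [13] proved that the corresponding integers $n$ have density zero. By a result of De Koninck, Doyon, Razafindrasoanaivolala and Verreault [7], recently refined in [18], there are $\exp((\log z)^{1/2+o(1)})$ products of factorials up to $z$. Applying this to $n!/a_1!$ and using (1.2) gives
$$
N(x)\le\exp\bigl((\log x)^{1/2+o(1)}\bigr).
$$
We know of no better bound in the literature. This one does not distinguish the nontrivial solutions from the trivial ones, whose number has the same shape. Our second result does.

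**Theorem 1.2.** *There are effectively computable absolute constants $c$ and $x_0$ such that*
$$
N(x)\le(\log x)^{c/\log\log\log x},\qquad\text{for } x\ge x_0 .
$$

More can be said when the number of factors is prescribed.

**Theorem 1.3.** *There is an effectively computable absolute constant $c$ with the following property. For every integer $t\ge2$ and every real number $y\ge3$, at most $(c\log y)^{2t}$ pairs $(n,a_1)$ occur in a nontrivial solution of (1.1) with $t$ factors and $a_2\le y$.*

Since $a_2\le5\log n$ for large $n$ (Lemma 3.1), we obtain the following statement on Surányi's equation.

**Corollary 1.4.** *The equation $n!=a!\,b!$, with $n-2\ge a\ge b\ge2$, has $O((\log y)^4)$ solutions with $b\le y$, and $O((\log\log x)^4)$ solutions with $n\le x$.*

In particular, the values of $b$ form a set of density zero. Cooper and Preuss [6] obtained this conclusion under an equidistribution hypothesis. When $n-a$ is fixed, the equation says that $b!$ is a value of a given polynomial. The theorems of Berend and Osgood [1] and of Bui, Pratt and Zaharescu [5] then give $o(y)$ and $O(y^{33/34})$ solutions with $b\le y$, respectively. In Corollary 1.4 the difference $n-a$ is unrestricted.

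Section 2 contains the two tools on which the arguments depend. The theorems are proved in Section 3, and some complements are given in Section 4.

## 2. Estimates for integers which are $p$-adically close

For a prime $p$ and a nonzero integer $m$, we write $v_p(m)$ for the $p$-adic valuation of $m$, and we put $|m|_p=p^{-v_p(m)}$.

The first tool is a special case of Vojta's theorem with moving targets [17]; see also Section 6.5 of [4]. When the integers $j_{p,i}$ do not depend on $i$, it follows from Ridout's theorem. Mahler [14] used the latter to bound the contribution of finitely many primes to a product of a fixed number of consecutive integers.

**Theorem 2.1.** *Let $S$ be a finite set of primes and let $\kappa>2$. Let $(n_i)_{i\ge1}$ be a sequence of positive integers tending to infinity. For each $p$ in $S$, let $(j_{p,i})_{i\ge1}$ be a sequence of integers with $\log(2+|j_{p,i}|)=o(\log n_i)$. Then*
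$$
\prod_{p\in S}|n_i-j_{p,i}|_p>n_i^{-\kappa}
$$
*for all sufficiently large $i$.*

The second tool is elementary. It rests on the count of pairs which gives Plotkin's bound in coding theory. Arguments of this kind were used by Lenstra [12] for divisors in residue classes, and by Konyagin and Steger [11] for small roots of polynomial congruences.

**Lemma 2.2.** *Let $k,D,E$ be positive integers with $D$ and $E$ coprime, and let $X\ge1$. Let $\mathcal N$ be a set of integers in $[1,X]$, all congruent to one another modulo $E$. Assume that $\mathcal N$ meets at most $k$ classes modulo $p^{v_p(D)}$ for every prime $p$ dividing $D$. If*
$$
\Delta:=\log E+\frac{\log D}{k}-\log X
$$
*is positive, then $\mathcal N$ has at most $1+(\log D)/\Delta$ elements.*

*Proof.* Let $m$ be the cardinality of $\mathcal N$. We may assume that $m\ge2$. Let $V$ be the product of the $\binom m2$ positive differences of elements of $\mathcal N$. Then $1\le V\le X^{\binom m2}$, and $E^{\binom m2}$ divides $V$.

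Let $p$ be a prime dividing $D$. By the Cauchy–Schwarz inequality, the number of these differences which are divisible by $p^{v_p(D)}$ is at least
$$
\frac12\Bigl(\frac{m^2}k-m\Bigr)\ge\binom m2\Bigl(\frac1k-\frac1{m-1}\Bigr).
$$
As $D$ and $E$ are coprime, it follows that
$$
\log X\ge\log E+\Bigl(\frac1k-\frac1{m-1}\Bigr)\log D,
$$
that is, $(m-1)\Delta\le\log D$. ∎

## 3. Proofs

All constants $c_1,c_2,\dots$, and those implied by the symbol $O$, are absolute and effectively computable. We write $\omega(m)$ for the number of distinct primes dividing $m$. We write $[m]_P$ for the largest divisor of $m$ composed of primes at most $P$. The classical estimates of Mertens and Chebyshev are used in the form
$$
|\sigma(u)-\log u|\le2,\qquad \sum_{p\le u}\log p\le2u\qquad(u\ge1),\qquad\text{where }\ \sigma(u):=\sum_{p\le u}\frac{\log p}p . \tag{3.1}
$$

For integers $n\ge k\ge2$, put $(n)_k=n(n-1)\cdots(n-k+1)$. Then
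$$
(n)_k\ge(n!)^{k/n}\ge(n/\mathrm e)^k. \tag{3.2}
$$
For each prime $p$, choose $j_p=j_p(n,k)$ in $\{0,\dots,k-1\}$ such that $v_p(n-j_p)$ is maximal. For any other $j$ in this range we have $v_p(n-j)\le v_p(j-j_p)$. Since $j_p!\,(k-1-j_p)!$ divides $k!$, we get the familiar inequality of Erdős
$$
v_p\bigl((n)_k\bigr)\le v_p(n-j_p)+v_p(k!). \tag{3.3}
$$

To a nontrivial solution of (1.1) we attach the integers
$$
k=n-a_1\ge2,\qquad M=(n)_k=a_2!\cdots a_t!,\qquad A=a_2+\cdots+a_t .
$$
In all sums over $i$, the index runs through $2,\dots,t$. Note that
$$
n\le M\le A^A. \tag{3.4}
$$
If $a>P\ge p$, then $v_p(a!)\ge\lfloor a/p\rfloor\ge a/(2p)$. Hence, for every real $P\ge2$,
$$
\log[M]_P\ge\sum_{a_i\le P}\log a_i!+\frac{\sigma(P)}2\sum_{a_i>P}a_i . \tag{3.5}
$$

The first lemma is essentially contained in [2, 8]. We include a short proof.

**Lemma 3.1.** *Every nontrivial solution of (1.1) in which $n$ exceeds an effectively computable absolute constant satisfies*
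$$
k\le c_1\log a_2\qquad\text{and}\qquad A\le5\log n .
$$

*Proof.* We have $v_2(a!)\ge a/3$ for $a\ge2$. Together with (3.3), this gives
$$
\frac A3\le v_2(M)\le k+\frac32\log n. \tag{3.6}
$$
Since $v_2(a!)=a+O(\log a)$, we also have $\log a!\le a\log a\le(\log a+c_2)\,v_2(a!)$ for every $a\ge2$. Thus $\log M\le(\log a_2+c_2)\,v_2(M)$, and (3.2) and (3.6) yield
$$
k\,(\log n-\log a_2-c_2-1)\le\frac32(\log a_2+c_2)\log n. \tag{3.7}
$$

A prime in $(n-k,n]$ would divide only the left-hand side of (1.1), so there is none. By the Prime Number Theorem $k=o(n)$, and then $a_2=o(n)$ by (3.6).

For large $n$, the bracket on the left of (3.7) is therefore at least $1$. This gives $k\le2(\log n)^2$, and so $a_2\le7(\log n)^2$ by (3.6). The same bracket is now at least $\frac34\log n$, whence
$$
k\le2(\log a_2+c_2)\le c_1\log a_2 .
$$
In particular $k=O(\log\log n)$, and (3.6) gives $A\le5\log n$. ∎

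By (3.4), $A$ tends to infinity with $n$. As $k\le c_1\log A$, we have, in an effective way,
$$
1+\log k!=o(A)\qquad\text{as } n\to\infty. \tag{3.8}
$$

The second lemma shows that few products of $k$ consecutive integers can be small multiples of a given integer, provided that this integer has a large divisor with few prime factors.

**Lemma 3.2.** *Let $k\ge2$ be an integer. Let $D,E$ be coprime positive integers with*
$$
\log E\ge8(1+\log k!). \tag{3.9}
$$
*Then the number of integers $n\ge k$ such that*
$$
DE\ \text{ divides }\ (n)_k\qquad\text{and}\qquad \log\frac{(n)_k}{DE}\le\frac k4\log E \tag{3.10}
$$
*is at most*
$$
k^{\omega(E)}\Bigl(1+\frac{8\log D}{\log E}\Bigr).
$$

*Proof.* Put $D'=D/\gcd(D,k!)$ and $E'=E/\gcd(E,k!)$. Let $n$ satisfy (3.10). By (3.3),
$$
n\equiv j_p(n,k)\pmod{p^{v_p(D'E')}}
$$
for every prime $p$. By (3.2), we have $n\le X$, where
$$
\log X=1+\frac{\log D}k+\Bigl(\frac1k+\frac14\Bigr)\log E .
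$$

Divide these integers $n$ into at most $k^{\omega(E)}$ sets, according to the values of $j_p(n,k)$ at the primes $p$ dividing $E$. The elements of one set are congruent to one another modulo $E'$. They meet at most $k$ classes modulo $p^{v_p(D')}$ for each prime $p$ dividing $D'$.

We apply Lemma 2.2 to each set, with $D'$ and $E'$ in place of $D$ and $E$. The product $\gcd(D,k!)\gcd(E,k!)$ divides $k!$. Using $k\ge2$ and (3.9), we find
$$
\Delta=\log E'+\frac{\log D'}k-\log X\ge\Bigl(\frac34-\frac1k\Bigr)\log E-1-\log k!\ge\frac{\log E}8 .
$$
So each set has at most $1+8(\log D)/\log E$ elements. ∎

*Proof of Theorem 1.1.*

Fix $P\ge2$ such that $\sigma(P)\ge16/\varepsilon$. Since (1.1) has finitely many solutions for each $n$, we may assume that $n$ is large. By Lemma 3.1,
$$
0\le j_p(n,k)<k=O(\log\log n).
$$
We apply Theorem 2.1 to the set of primes up to $P$, with $\kappa=5/2$. It shows that all but finitely many nontrivial solutions satisfy
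$$
\sum_{p\le P}v_p(n-j_p)\log p<\frac52\log n .
$$
For these solutions, (3.3) gives
$$
\log[M]_P\le\frac52\log n+\log k!\le3\log n .
$$
We then infer from (3.5) that
$$
\sum_{a_i\le P}\log a_i!\le3\log n\qquad\text{and}\qquad\sum_{a_i>P}a_i\le\frac{6\log n}{\sigma(P)}\le\frac{3\varepsilon}8\log n. \tag{3.11}
$$
Either $a_2\le P$, or $a_2$ is a term of the second sum. In both cases $a_2\le\varepsilon\log n$ for large $n$.

Since $\log a_i!\le a_i\log a_2$, it follows from (3.2) and (3.11) that
$$
k(\log n-1)\le\log M\le\Bigl(3+\frac{3\varepsilon}8\log a_2\Bigr)\log n .
$$
As soon as $\log n\ge4$, we obtain
$$
k\le4+\frac\varepsilon2\log a_2 .
$$
Finally, $n(n-1)$ divides $M$, so its prime factors are at most $a_2$. By Størmer's theorem [16], the greatest prime factor of $n(n-1)$ tends to infinity with $n$. Hence $\log a_2\ge8/\varepsilon$ for large $n$, and then $k\le\varepsilon\log a_2$. ∎

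*Proof of Theorem 1.2.*

We show that every value of $M$ is a small multiple of one of a few integers $DE$, and then apply Lemma 3.2. Let $x$ be large and set
$$
L=\log\log x,\qquad P=\sqrt L,\qquad\sigma=\sigma(P),\qquad U=5\log x,\qquad R=\Bigl\lceil\frac{128\log U}\sigma\Bigr\rceil .
$$
By (3.1), we may assume that $\sigma\ge768$, and we have $R=O(L/\log L)$.

Consider a nontrivial solution with $n\le x$. After discarding $O(1)$ pairs $(n,a_1)$, we may suppose that $n$ exceeds a suitable absolute constant. Lemma 3.1 gives $a_2\le A\le U$ and $k\le c_3L$. Let $Y$ be the power of $2$ such that
$$
Y\le\log[M]_P<2Y .
$$
It follows from (3.6) and (3.4) that
$$
A/9\le Y\le U^2. \tag{3.12}
$$
Thus $Y$ takes $O(L)$ values.

We first deal with the primes $p\le P$. Put $h=\lceil Y/(16P)\rceil$ and
$$
e_p=h\Bigl\lfloor\frac{v_p(M)}h\Bigr\rfloor,\qquad E=\prod_{p\le P}p^{e_p}.
$$
Then $E$ divides $[M]_P$, and (3.1) gives
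$$
\log\frac{[M]_P}E\le2P(h-1)\le\frac Y8,\qquad\text{so that}\qquad\log E\ge\frac{7Y}8. \tag{3.13}
$$
Since $v_p(M)<2Y/\log2$, we have $v_p(M)/h<47P$. For given $Y$, there are therefore at most $(48P)^P$ possibilities for $E$.

We turn to the primes $p>P$. Put $B=4Y/\sigma$. By (3.5), the sum of the $a_i$ exceeding $P$ is at most $B$. Hence the function
$$
H(u)=\sum_{a_i>P}\max\{a_i-u,0\},\qquad u\ge1,
$$
is non-increasing and takes its values in $[0,B]$. For $0\le r\le R$, set
$$
u_r=U^{r/R},\qquad m_r=\Bigl\lfloor\frac{R\,H(u_r)}B\Bigr\rfloor .
$$
For a prime $p\le U$, let $r$ be the index with $u_{r-1}<p\le u_r$, and put $H^*(p)=m_rB/R$. Then
$$
0\le H(p)-H^*(p)\le H(u_{r-1})-H(u_r)+\frac BR. \tag{3.14}
$$
Define
$$
D=\prod_{P<p\le U}p^{\lceil H^*(p)/p\rceil}.
$$
The integer $v_p(M)$ is at least $\sum_i\lfloor a_i/p\rfloor\ge H(p)/p\ge H^*(p)/p$, so $D$ divides $M$. For given $Y$, the integer $D$ is determined by $(m_1,\dots,m_R)$, which is a non-increasing sequence in $\{0,\dots,R\}$. There are thus at most $\binom{2R}R\le4^R$ possibilities for $D$.

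It remains to bound $M/(D\,[M]_P)$. For every $a\ge2$, it follows from (3.1) that
$$
\sum_{p\le a}\Bigl(v_p(a!)-\frac{a-p}p\Bigr)\log p=\log a!-a\,\sigma(a)+\sum_{p\le a}\log p\le4a,
$$
and all the terms on the left are non-negative. Summing over the $a_i$ exceeding $P$ gives
$$
\sum_{p>P}\Bigl(v_p(M)-\frac{H(p)}p\Bigr)\log p\le4B .
$$
Moreover, $\sigma(u_r)-\sigma(u_{r-1})\le4+(\log U)/R$. Summing (3.14) over $r$ therefore gives
$$
\sum_{p\le U}\bigl(H(p)-H^*(p)\bigr)\frac{\log p}p\le2B\Bigl(4+\frac{\log U}R\Bigr).
$$
No prime factor of $M$ exceeds $U$. By the last two estimates and the choice of $R$,
$$
\log\frac M{D\,[M]_P}\le\frac{4Y}\sigma\Bigl(12+\frac{2\log U}R\Bigr)\le\frac Y{16}+\frac Y{16}=\frac Y8. \tag{3.15}
$$

The integers $D$ and $E$ are coprime, and $DE$ divides $M=(n)_k$. From (3.13), (3.15) and $k\ge2$, we get
$$
\log\frac M{DE}\le\frac Y4\le\frac k4\log E .
$$
So (3.10) holds. By (3.12) and (3.13) we have $\log E\ge A/11$. Hence (3.9) follows from (3.8), and
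$$
\log D\le A\log A\le11(\log E)(\log U).
$$
By Lemma 3.2, each triple $(k,D,E)$ which arises in this way comes from at most $k^P(1+88\log U)$ integers $n$. Taking into account the $O(L)$ choices for each of $k$ and $Y$, we conclude that
$$
N(x)\le c_4\,L^3\,(48P)^P\,(c_3L)^P\,4^R\le\exp\Bigl(\frac{c_5L}{\log L}\Bigr).
$$
This is the required bound. ∎

*Proof of Theorem 1.3.*

As before, we may suppose that $n$ exceeds a suitable absolute constant. By Lemma 3.1, we have $2\le k\le c_1\log y$. Fix such an integer $k$ and put $\delta=k/(20\log y)$, so that $\delta\le c_1/20$.

Define $g_0=2$ and $g_{s+1}=\lfloor(1+\delta)g_s\rfloor+1$ for $s\ge0$. This sequence has at most $c_6(\log y)^2/k$ terms up to $y$. For $i=2,\dots,t$, let $b_i$ be its largest term not exceeding $a_i$. Then $b_i\le a_i\le(1+\delta)b_i$.

Put $b=b_2+\cdots+b_t$, and write $b_2!\cdots b_t!=DE$ with $D$ odd and $E$ a power of $2$. Then $DE$ divides $M$, and
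$$
\log E\ge\frac{\log2}3\,b\ge\frac b5\ge\frac A{5(1+\delta)} .
$$
Thus (3.9) follows from (3.8). Furthermore,
$$
\log\frac M{DE}\le\delta\,b\log y=\frac{kb}{20}\le\frac k4\log E,\qquad\log D\le b\log y\le5(\log E)(\log y).
$$
By Lemma 3.2, each tuple $(k,b_2,\dots,b_t)$ comes from at most $41k\log y$ integers $n$. The number of pairs $(n,a_1)$ is therefore at most
$$
O(1)+\sum_{2\le k\le c_1\log y}\Bigl(\frac{c_6(\log y)^2}k\Bigr)^{t-1}\,41k\log y\le(c_7\log y)^{2t}.
$$
∎

## 4. Additional remarks

*Remark 4.1.* Unlike Theorems 1.2 and 1.3, Theorem 1.1 is ineffective. Its proof gives no rate of decay for $(n-a_1)/\log\log n$, because the set $S$ in Theorem 2.1 has to be fixed.

Using the primes one at a time does not improve (1.2). With $p$ in place of $2$, the comparison of valuations leads to the constant $(p-1)/\log p$, which is smallest at $p=2$. The high powers of different primes may divide different factors of $(n)_k$, and Theorem 2.1 is what allows their contributions to be added.

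*Remark 4.2.* Suppose that $\binom nk$, with $2\le k\le n/2$, is a product of factorials $b_1!\cdots b_r!$ with all $b_j\ge2$. Since $b_j!\le2^n$, we have $b_j\le n/2$ when $n$ is large. Then
$$
n!=(n-k)!\,k!\,b_1!\cdots b_r!
$$
is, after reordering, a nontrivial solution of (1.1) with $a_1=n-k$. By Theorems 1.1 and 1.2, we have $k=o(\log\log n)$, and there are at most $(\log x)^{o(1)}$ such pairs $(n,k)$ with $n\le x$.

*Remark 4.3.* In the proofs of Theorems 1.2 and 1.3, the integers $n$ are at least as large as $(DE)^{1/k}$. The fact that they lie in few classes modulo each prime power dividing $DE$ is then not enough to make $\Delta$ positive in Lemma 2.2. Fixing the class modulo $E'$ gains about $(1-1/k)\log E$, and it costs little because $E$ has few prime factors.

This gain vanishes for $k=1$, as it must. By [7], the number of integers $n\le x$ which occur in a trivial solution is $\exp((\log x)^{1/2+o(1)})$.
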